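\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{A short proof of projective normality of\\ nonsingular toric 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ogata proved that an ample line bundle $L$ on a nonsingular toric 3-fold $X$ is normally generated if $H^0(X,L+2K_X)=0$. We give a short proof that involves no classification of polytopes or of singularities. Like the recent proof of Curtis and Liu, which it simplifies, it does not need the vanishing hypothesis.
\end{abstract}

\section*{Introduction}

On a nonsingular projective toric variety $X$, the sections of an ample line bundle $L$ always define an embedding. This embedding is projectively normal exactly when $L$ is {\it normally generated}, meaning that $\Gamma(L)^{\otimes l}\to\Gamma(L^{\otimes l})$ is onto for every $l\ge1$. Oda \cite{Od2} asked whether this is always the case.

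For surfaces the answer is yes (Koelman \cite{Ko}). In dimension three, Ogata \cite{Og} proved it under the assumption $H^0(X,L+2K_X)=0$. He classified the nonsingular polytopes without interior lattice points, and then studied case by case the singularities of the polytope of $L+K_X$. The assumption was removed in 2026, first in an AI-generated proof presented by Micha{\l}ek \cite{Mi}, and then in a shorter proof by Curtis and Liu \cite{CL}. The purpose of this paper is to give a simpler proof of these results.

\begin{thm}\label{main}
Every ample line bundle $L$ on a nonsingular projective toric 3-fold $X$ is normally generated. In particular, this is so when $H^0(X,L+2K_X)=0$.
\end{thm}

Apart from textbook facts on toric varieties and convexity, we quote only the following planar theorem, which is also an input of \cite{Og} and \cite{CL}. It expresses the surjectivity of the multiplication map for an ample and a nef line bundle on a nonsingular toric surface.

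\begin{thm}[{Fakhruddin \cite{Fa}; see also \cite[Theorem 1.1]{HNPS}}]\label{plane}
Let $A\subset\R^2$ be a nonsingular lattice polygon, and let $B\subset\R^2$ be a lattice polygon, segment or point. If the normal fan of $A$ refines that of $B$, then
$$
(A+B)\cap\Z^2=(A\cap\Z^2)+(B\cap\Z^2).
$$
\end{thm}

The closest earlier work is \cite{CL}, and we keep its outline. One has to show that each half-integral point $x$ of the polytope $P$ of $L$ is the midpoint of two lattice points of $P$, that is, that $P\cap(2x-P)$ contains a lattice point. When $x$ has height at least $5/2$ over all facets, Curtis and Liu show that this body has lattice width at least $4$, by an idea that they credit to \cite[Lemma 5.1]{Mi}. They then quote the bound $3.972$ of \cite{ACMS} for the width of a lattice-free convex body. Heights up to $1$ are covered by Theorem~\ref{plane}. For the heights $3/2$ and $2$ they determine, as Ogata did, the singularities of the polytope of $L+K_X$, and they use a strengthening of Theorem~\ref{plane}.

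We remove this intermediate case altogether, by two observations. First, a shorter form of the width estimate already works at height $3/2$, where it gives width at least $3$. Second, $P\cap(2x-P)$ is symmetric about $x$, and for such a body width $3$ is enough. This follows in a few lines from classical lemmas of John and Selling, so the bound of \cite{ACMS} is not needed either.

Section~\ref{s1} translates Theorem~\ref{main} into the statement on midpoints. Section~\ref{s2} treats the points of height at most $1$ over some facet, and Section~\ref{s3} proves the width estimate for the other points. Section~\ref{s4} finds a lattice point in a symmetric body of width $3$. Section~\ref{s5} concludes the proof, and Section~\ref{s6} recovers Ogata's application to toric Fano 4-folds.

\section{Toric varieties and polytopes}\label{s1}

We use the standard dictionary of \cite[Chapter 2]{Od}. Let $M\cong\Z^n$ and $N$ be dual lattices, with pairing $\langle\ ,\ \rangle$ and real extensions $M_\R$ and $N_\R$. An ample line bundle $L$ on a projective toric $n$-fold $X$ corresponds to an $n$-dimensional lattice polytope $P\subset M_\R$, and the characters in $lP\cap M$ form a basis of $\Gamma(L^{\otimes l})$. Hence $L$ is normally generated if and only if, for all $l\ge1$, each point of $lP\cap M$ is a sum of $l$ points of $P\cap M$.

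For a facet $F$ of $P$, let $u_F\in N$ be its primitive outer normal. The {\it height} of $y\in P$ over $F$ is
$$
\ell_F(y):=\langle p-y,u_F\rangle\ge0,\qquad\mbox{where } p\in F.
$$
The {\it normal cone} at a vertex $p$ consists of the $w\in N_\R$ that attain their maximum over $P$ at $p$. It is generated by the $u_F$ with $p\in F$. The variety $X$ is nonsingular if and only if, at each vertex, these $u_F$ form a basis of $N$. We then call $P$ {\it nonsingular}. In this case the primitive edge vectors at $p$ form the basis of $M$ dual to the $-u_F$.

The following reduction is well known (see \cite{EW,BGT}).

\begin{lem}\label{reduce}
Let $n=3$. If every $x\in P\cap\frac12M$ is the midpoint of two, possibly equal, points of $P\cap M$, then $L$ is normally generated.
\end{lem}

{\it Proof.}
We decompose $m\in lP\cap M$ by induction on $l$. The case $l=2$ is the hypothesis, so let $l\ge3$. Triangulate $P$ using all its lattice points as vertices, and let $p_0,\dots,p_3$ be the vertices of a tetrahedron containing $m/l$. Then $m=\sum t_ip_i$ with $t_i\ge0$ and $\sum t_i=l$. If all $t_i<1$, then $l=3$ and $\sum(1-t_i)p_i$ is a lattice point interior to the tetrahedron, which is impossible. So some $t_i\ge1$, and $m-p_i\in(l-1)P$.
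\hfill$\Box$

\section{Points near a facet}\label{s2}

In this section and the next, $P$ is a nonsingular lattice polytope of dimension three and $x\in P\cap\frac12M$. The use of Theorem~\ref{plane} on the layer next to a facet goes back to \cite[Section 3]{Og}.

\begin{prop}\label{near}
If $\ell_F(x)\le1$ for some facet $F$, then $x$ is the midpoint of two points of $P\cap M$.
\end{prop}

{\it Proof.}
For $0\le t\le1$ put $P_t:=\{y\in P;\ \ell_F(y)=t\}$. At a vertex $p$ of $F$, let $e_p,e_p',e_p''$ be the primitive edge vectors of $P$, the last two lying along $F$. Then $p+e_p\in P$, and $\ell_F(p+e_p)=1$ by nonsingularity. Hence
$$
p+te_p\ \in\ P_t\ \subset\ p+te_p+\R_{\ge0}e_p'+\R_{\ge0}e_p''.
$$
So a linear function that is maximized over $F$ at $p$ is maximized over $P_t$ at $p+te_p$. It follows that $P_t$ is the convex hull of the points $p+te_p$, and that the normal fan of $F$ refines that of $P_t$. In particular, $P_1$ has its vertices in $M$, and $2P_{1/2}\subset F+P_1$.

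If $\ell_F(x)=1/2$, then $2x\in(F+P_1)\cap M$. We translate $F$ and $P_1$ into $u_F^\perp$ by lattice vectors and apply Theorem~\ref{plane}.

Otherwise $x$ lies in $P_0$ or $P_1$. A lattice polytope of dimension at most two is a union of unimodular simplices, and a half-integral point of a unimodular simplex is a vertex or the midpoint of an edge.
\hfill$\Box$

\section{Points far from all facets}\label{s3}

The duality (\ref{dual}) and the estimate (\ref{piece}) below are taken from \cite[Section 3]{CL}. What differs is the way the estimates are added up.

\begin{prop}\label{far}
Suppose that $\ell_F(x)\ge3/2$ for all facets $F$, and put $C:=(P-x)\cap(x-P)$. Then
\begin{equation}\label{wide}
\max_{y\in C}\,\langle y,v\rangle\ge\frac32\qquad\mbox{for all nonzero } v\in N.
\end{equation}
\end{prop}

{\it Proof.}
For $w\in N_\R$ put $h(w):=\max_{y\in P}\langle y-x,w\rangle\ge0$. If $u_1,u_2,u_3$ are the facet normals at a vertex $p$, then $\langle p-x,u_i\rangle\ge3/2$, so
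\begin{equation}\label{cone}
h\Bigl(\sum\alpha_iu_i\Bigr)=\Bigl\langle p-x,\sum\alpha_iu_i\Bigr\rangle\ge\frac32\sum\alpha_i
\qquad\mbox{for }\alpha_1,\alpha_2,\alpha_3\ge0.
\end{equation}

Let $v$ attain its maximum over $C$ at $y_0$. By linear programming duality, $v$ is a nonnegative combination of outer normals of facets of $P-x$ and of $x-P$ passing through $y_0$. Thus $v=w'-w$, where $w'$ and $w$ are maximized over $P-x$ at $y_0$ and at $-y_0$, respectively. Setting $\varphi(t):=h(w+tv)$ for $0\le t\le1$, we get
\begin{equation}\label{dual}
\langle y_0,v\rangle=h(w)+h(w')=\varphi(0)+\varphi(1).
\end{equation}

The function $\varphi$ is convex and piecewise linear. Its slopes have the form $\langle p-x,v\rangle$ with $p\in M$, so they all lie in $\Z$ or all lie in $\frac12+\Z$. For each slope $d$, let $I_d$ be the closed interval on which $\varphi$ has slope $d$, and let $\lambda_d$ be its length. Put $\mu:=\min\varphi\ge0$. We claim that
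\begin{equation}\label{piece}
\lambda_d\le\frac23\,\mu\qquad\mbox{if } |d|\le1.
\end{equation}

Take a vertex $p$ such that $\varphi(t)=\langle p-x,w+tv\rangle$ at an interior point $t$ of $I_d$. The same equality then holds on all of $I_d$. So $d=\langle p-x,v\rangle$, and $w+tv$ stays in the normal cone at $p$ for $t\in I_d$. We use coordinates in the basis $u_1,u_2,u_3$ of $N$ that generates this cone. Those of $v$ are integers, not all zero. Since $|d|<3/2$, inequality (\ref{cone}) shows that neither $v$ nor $-v$ lies in the cone. Hence $v$ has a coordinate $\ge1$ and a coordinate $\le-1$. As the coordinates of $w+tv$ are nonnegative throughout $I_d$, one of them is at least $\lambda_d$ at the right end of $I_d$, and one is at least $\lambda_d$ at the left end. By (\ref{cone}), $\varphi\ge\frac32\lambda_d$ at both ends, and so on all of $I_d$. Finally, the slopes to the left of $I_d$ are at most $d-1\le0$, and those to the right are at least $d+1\ge0$. So $\varphi$ takes the value $\mu$ on $I_d$, which proves (\ref{piece}).

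We have $\sum\lambda_d=1$, and $\varphi(0)+\varphi(1)=2\mu+\sum|d|\lambda_d$ by convexity. The slopes with $|d|<3/2$ lie in $\{-1,0,1\}$ or in $\{-\frac12,\frac12\}$, so the sum of $\frac32-|d|$ over them is at most $\frac52$. By (\ref{piece}),
$$
\varphi(0)+\varphi(1)-\frac32
=2\mu-\sum_d\Bigl(\frac32-|d|\Bigr)\lambda_d
\ \ge\ 2\mu-\frac52\cdot\frac23\,\mu\ \ge\ 0.
$$
Together with (\ref{dual}), this gives (\ref{wide}).
\hfill$\Box$

\section{Symmetric convex bodies}\label{s4}

Here $M$ has rank three. Given a Euclidean norm $|\cdot|$ on $M_\R$, we write $|v|:=\max_{|y|\le1}\langle y,v\rangle$ for the dual norm on $N_\R$. We recall two classical lemmas with their usual proofs.

\begin{lem}[John \cite{Jo}]\label{john}
For a convex body $C=-C$ in $M_\R$, there is a Euclidean norm whose unit ball $E$ satisfies $E\subset C\subset\sqrt3\,E$.
\end{lem}

{\it Proof.}
Let $E\subset C$ be an ellipsoid centered at $0$ of largest volume. For $y\in C$ and $0<s<1$, consider the ellipsoid whose squared support function is $(1-s)|v|^2+s\langle y,v\rangle^2$. It lies in $C$, and the square of the ratio of its volume to that of $E$ is
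$$
(1-s)^2(1-s+s|y|^2)=1+(|y|^2-3)s+O(s^2).
$$
Hence $|y|^2\le3$.
\hfill$\Box$

\begin{lem}[Selling \cite{Se}; see also \cite{CS}]\label{selling}
For any inner product on $M_\R$, there are generators $b_0,b_1,b_2,b_3$ of $M$ with $\sum b_i=0$ and $b_i\cdot b_j\le0$ for $i\ne j$.
\end{lem}

{\it Proof.}
Among the generating quadruples with sum zero, take one that minimizes $\sum|b_i|^2$. If, say, $b_0\cdot b_1>0$, then passing to $(-b_0,\,b_1,\,b_2+b_0,\,b_3+b_0)$ lowers this sum by $2\,b_0\cdot b_1$, a contradiction.
\hfill$\Box$

\begin{prop}\label{flat}
Let $C=-C$ be a convex body in $M_\R$ satisfying {\rm(\ref{wide})}, and let $x\in\frac12M$. Then $x+C$ contains a point of $M$.
\end{prop}

{\it Proof.}
Take the norm of Lemma~\ref{john}. From $C\subset\sqrt3\,E$ and (\ref{wide}) we get $|v|^2\ge3/4$ for all nonzero $v\in N$. Take $b_0,\dots,b_3$ as in Lemma~\ref{selling}, and put $c_{ij}:=-b_i\cdot b_j\ge0$ for $i\ne j$. In an expression $y=\sum t_ib_i$ the $t_i$ are unique up to a common additive constant, so $\langle y,v_{ij}\rangle:=t_i-t_j$ defines a nonzero element $v_{ij}$ of $N$. Since $|b_i|^2=\sum_{j\ne i}c_{ij}$, we have
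\begin{equation}\label{form}
|y|^2=\sum_{i<j}c_{ij}(t_i-t_j)^2=\sum_{i<j}c_{ij}\langle y,v_{ij}\rangle^2.
\end{equation}
Summing (\ref{form}) over the vectors $y$ of an orthonormal basis gives
\begin{equation}\label{trace}
3=\sum_{i<j}c_{ij}|v_{ij}|^2,
\end{equation}
and therefore $\sum_{i<j}c_{ij}\le4$. Now choose $m\in M$ such that $m-x=\sum t_ib_i$ with all $t_i\in\{0,\frac12\}$. By (\ref{form}),
$$
|m-x|^2\le\frac14\sum_{i<j}c_{ij}\le1,
$$
so $m-x\in E\subset C$.
\hfill$\Box$

\begin{rmk}
{\rm The identity (\ref{trace}) is known for electrical networks as Foster's theorem. The constant $3/2$ in Proposition~\ref{flat} is best possible: take $M=\Z^3$, $x=(\frac12,\frac12,\frac12)$ and $C=\{|y_1|+|y_2|+|y_3|\le r\}$ with $r<3/2$.}
\end{rmk}

\section{Proof of Theorem~\ref{main}}\label{s5}

Let $P$ be the nonsingular polytope of $(X,L)$, and let $x\in P\cap\frac12M$. By Lemma~\ref{reduce}, it suffices to write $x$ as the midpoint of two lattice points of $P$.

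If some height $\ell_F(x)$ is at most $1$, this is Proposition~\ref{near}. Otherwise all heights are at least $3/2$, because they lie in $\frac12\Z$. Then $C=(P-x)\cap(x-P)$ is a symmetric convex body, and it satisfies (\ref{wide}) by Proposition~\ref{far}. Proposition~\ref{flat} gives a lattice point $m$ in $x+C=P\cap(2x-P)$. Both $m$ and $2x-m$ are lattice points of $P$, and their midpoint is $x$.
\hfill$\Box$

\section{Application}\label{s6}

Ogata's result on Fano 4-folds \cite[Section 7]{Og} follows by his reduction to the facets, now with no condition to check on them.

\begin{prop}
If $X$ is a nonsingular toric Fano 4-fold, then $\mathcal{O}_X(-K_X)$ is normally generated.
\end{prop}

{\it Proof.}
The polytope of $-K_X$ is $P=\{y;\ \langle y,u_F\rangle\le1\mbox{ for all }F\}$. A nonzero $m\in lP\cap M$ lies in $kF$ for some facet $F$, where $k=\max_G\langle m,u_G\rangle$ is an integer with $1\le k\le l$. The facet $F$ is a nonsingular lattice polytope of dimension three. By Theorem~\ref{main}, $m$ is a sum of $k$ lattice points of $F$, to which we add $l-k$ copies of $0\in P$.
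\hfill$\Box$

\end{document}
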